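\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Loj}[1]{\textup{(\L$_{#1}$)}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{prop}[twr]{Proposition}
\newtheorem{fact}[twr]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}

\begin{document}

\title[Undecidability of sufficiency of real jets]{Uniform {\L}ojasiewicz inequality\\ and undecidability of sufficiency of real jets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
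Let $w$ be an $r$-jet of a real function of $n$ variables. We study Thom's problem of deciding whether all smooth realizations of $w$ have the same topological type. By means of a {\L}ojasiewicz inequality whose exponent is uniform over the realizations, we prove that the answer is the same for polynomial, Nash, analytic, $\C^\infty$ and $\C^\kappa$ realizations, where $\kappa$ is computable from $n$ and $r$, and that the sufficient jets form a semialgebraic set. Nevertheless, there is no effective criterion: $\C^0$-sufficiency is undecidable for every $n\ge5$, and $v$-sufficiency is decidable if and only if $n\le5$. In the undecidable cases no algorithm finds the degree of sufficiency, even with a bounded error. We also show that for $n\ge 3$, $v$-sufficiency in $\C^\infty$ does not imply $\C^0$-sufficiency.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of singularity theory, going back to R.~Thom \cite{Th}, is to find the least degree at which the Taylor series of a function can be cut off without affecting its local topology (see the introduction to \cite{Ko}). For real functions the answer depends on the smoothness required of the discarded terms. For $r$-jets it is classical in the classes $\C^r$ and $\C^{r+1}$. This paper treats all the higher classes, from $\C^{r+2}$ to analytic functions, Nash functions and polynomials. We reduce the problem to a finite test (Theorem \ref{criterion}), and we prove that in five or more variables no algorithm solves it (Theorem \ref{undecidable}). The tools are a uniform {\L}ojasiewicz inequality (Theorem \ref{uniform}) and a construction of jets all of whose realizations can be listed up to topological equivalence (Theorem \ref{construction}).

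The criteria in $\C^r$ and $\C^{r+1}$ are due to N.~H.~Kuiper \cite{Kui}, T.~C.~Kuo \cite{Kuo1}, \cite{Kuo2} and J.~Bochnak and S.~{\L}ojasiewicz \cite{BL}. For a holomorphic function with an isolated critical point, the degree of $\C^0$-sufficiency is read off from the {\L}ojasiewicz exponent of the gradient, by results of S.~H.~Chang and Y.~C.~Lu \cite{CL}, B.~Teissier \cite{Te} and J.~Bochnak and W.~Kucharz \cite{BK}. Real criteria for non-isolated singularities were given by P.~Migus, T.~Rodak and S.~Spodzieja \cite{MRS} and by K.~Bekka and S.~Koike \cite{BeK}. B.~Osi\'nska-Ulrych, G.~Skalski and S.~Spodzieja \cite{OSS} proved that a Nash function of degree $d$ in $n$ variables is determined by its jets of order $2(2d-1)^{3n+1}$ along its zero set. Our starting point is the question whether such upper estimates can be replaced by an exact computation.

Less is known beyond $\C^{r+1}$ (see the survey \cite{GL}). S.~Koike and W.~Kucharz \cite{KK} found that a non-sufficient $r$-jet may have just two topological types of $\C^{r+2}$-realizations. W.~Kucharz \cite{Kuc} constructed, for every $s$, an $r$-jet which is sufficient in $\C^{r+s+1}$ but not in $\C^{r+s}$. T.~C.~Kuo and D.~Trotman \cite{KT} related the finiteness of the number of types of $\C^{r+s}$-realizations, for finite $s$, to the regularity condition $(t^s)$; this was developed by D.~Trotman and L.~Wilson \cite{TW}.

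\subsection{{\L}ojasiewicz inequality for realizations of a jet}

Throughout, $n\ge2$ and $r\ge1$. We identify the space $J^r(n)$ of $r$-jets of functions $(\rr^n,0)\to(\rr,0)$ with the space of polynomials of degree at most $r$ without constant term, and write $j^rf$ for the Taylor polynomial of $f$ at $0$. A \emph{realization} of $w\in J^r(n)$ is a germ $f$ with $j^rf=w$. Consider the inequality
\begin{equation}\label{KKineq}
|\nabla p(x)|\ge C|x|^{k-1}\quad\hbox{near $0$, for some $C>0$}.
\end{equation}
For $k\ge r$, we say that $w$ \emph{satisfies} \Loj{k} if \eqref{KKineq} holds for every realization $p\in J^k(n)$ of $w$. The constant and the neighbourhood may depend on $p$. By Taylor's formula, \eqref{KKineq} then holds for every $\C^k$-realization.

In Theorem \ref{uniform} we obtain a computable function $\kappa(n,r)$ with the following property: if no polynomial realization of $w\in J^r(n)$ has a non-isolated critical point at $0$, then $w$ satisfies \Loj{\kappa(n,r)}. Note that the degrees of the realizations are not bounded, whereas the exponent depends only on $n$ and $r$.

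\subsection{Sufficiency of jets in smooth classes}

Germs $f,g:(\rr^n,0)\to(\rr,0)$ are called
\begin{itemize}
\item \emph{$\C^0$-equivalent} if $f=g\circ\varphi$ for a homeomorphism germ $\varphi$ of $(\rr^n,0)$;
\item \emph{$sv$-equivalent} if a homeomorphism germ of $(\rr^n,0)$ maps $f^{-1}(0)$ onto $g^{-1}(0)$;
\item \emph{$v$-equivalent} if the germs $(f^{-1}(0),0)$ and $(g^{-1}(0),0)$ are homeomorphic.
\end{itemize}
Each relation implies the next. The symbol $*$ will stand for any one of $\C^0$, $sv$, $v$. A jet is \emph{$*$-sufficient} in a class of functions if all its realizations in that class are $*$-equivalent. The \emph{degree of sufficiency} $\sigma_*(f)$ of a smooth germ $f$ is the least $r$ such that $j^rf$ is $*$-sufficient in $\C^\infty$.

We recall the classical criterion.

\begin{twr}[Kuiper, Kuo, Bochnak--{\L}ojasiewicz]\label{KKBL}
For $p\in J^k(n)$, each of the properties of being $\C^0$-sufficient in $\C^k$ and being $v$-sufficient in $\C^k$ is equivalent to \eqref{KKineq}.
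\end{twr}

In $\C^{k+1}$ the same is true with the exponent $k-1$ replaced by some exponent smaller than $k$ (see \cite{Kuo2}, \cite{BeK}).

In Section \ref{links} we attach to each $w\in J^r(n)$ and $k\ge r$ a finite set $T_k(w)$ of polynomial realizations, the \emph{test polynomials}, which can be found by the algorithms of real algebraic geometry. Our first result is as follows.

\begin{twr}\label{criterion}
Let $w\in J^r(n)$ and $\kappa=\kappa(n,r)$. The following are equivalent:

\noindent{\rm(a)} $w$ is $*$-sufficient in the class of polynomials.

\noindent{\rm(b)} $w$ is $*$-sufficient in the class of Nash functions.

\noindent{\rm(c)} $w$ is $*$-sufficient in the class of analytic functions.

\noindent{\rm(d)} $w$ is $*$-sufficient in $\C^\infty$.

\noindent{\rm(e)} $w$ is $*$-sufficient in $\C^\kappa$.

\noindent{\rm(f)} $w$ satisfies \Loj{\kappa} and the polynomials in $T_\kappa(w)$ are pairwise $*$-equivalent.

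\noindent The jets with these properties form a semialgebraic subset of $J^r(n)$ defined over $\qq$.
\end{twr}

So for each $r$, sufficiency is expressed by finitely many polynomial inequalities in the coefficients. Our main result implies that in general these inequalities cannot be computed from $r$. In it, the input of an algorithm is a number $r$ together with a jet $w\in J^r(n)$ with rational coefficients.

\begin{twr}\label{undecidable}
Fix $n$, and let $\E$ be one of the following classes: $\C^{r+s}$ with a fixed $s\ge2$, $\C^\infty$, analytic functions, Nash functions, polynomials. Then:

\noindent{\rm(a)} $\C^0$-sufficiency and $sv$-sufficiency in $\E$ are undecidable for $n\ge5$, and decidable for $n\le3$.

\noindent{\rm(b)} $v$-sufficiency in $\E$ is undecidable for $n\ge6$, and decidable for $n\le5$.

\noindent{\rm(c)} Let $C>0$ and $0\le\theta<1$. In each of the undecidable cases there is no algorithm which, given $f\in\zz[x_1,\ldots,x_n]$ with $f(0)=0$ and an isolated critical point at $0$, returns an integer differing from $\sigma_*(f)$ by at most $C\sigma_*(f)^\theta$.
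\end{twr}

Thus, for $n\geq 5$, Theorem \ref{KKBL} has no effective counterpart in any of these classes, and there is no real analogue of the formula for the degree of sufficiency of holomorphic functions.

Unsolvable problems on groups were transferred to manifolds by A.~A.~Markov \cite{Ma} and to real algebraic hypersurfaces by A.~Nabutovsky \cite{Na}, and we use these ideas. The new difficulty is that sufficiency concerns a whole affine space of germs. Two prescribed configurations have to occur among the realizations of one jet, with no degenerate type in between.

The same construction shows that the other assertion of Theorem \ref{KKBL}, the coincidence of the different kinds of sufficiency, also fails from $\C^{r+2}$ on. For complex jets an example of this sort was given in \cite{Kuc}.

\begin{twr}\label{different}
For every $n\ge3$ there are explicit jets $w_1,w_2\in J^{r}(n)$, $r=82$, such that, in each class $\E$ of Theorem \ref{undecidable}, $w_1$ is $sv$-sufficient but not $\C^0$-sufficient, and $w_2$ is $v$-sufficient but not $sv$-sufficient.
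\end{twr}

\begin{remark}
We do not settle the case $n=4$ of Theorem \ref{undecidable}(a). It leads to the comparison of closed surfaces embedded in $S^3$; for genus two see \cite{Ba}. Also, our proof gives an algorithm for $\kappa(n,r)$ but no closed formula.
\end{remark}

We use freely Tarski's decision procedure and transfer principle, and the algorithms which find connected components, sample points and triangulations of semialgebraic sets (see \cite{BPR}).

\section{Uniform {\L}ojasiewicz inequality}

By an \emph{arc} we mean a nonzero $n$-tuple of polynomials, or of formal power series, in a variable $t$, without constant terms.

\begin{twr}\label{uniform}
There is a computable function $\kappa=\kappa(n,r)\ge r$ such that every $w\in J^r(n)$ has exactly one of the following properties:

\noindent{\rm(i)} $w$ satisfies \Loj{\kappa}.

\noindent{\rm(ii)} There are a polynomial realization $p$ of $w$ and a polynomial arc $\gamma$, both of degree at most $\kappa$, such that $\nabla p\circ\gamma=0$.
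\end{twr}

The proof is postponed to Section \ref{proofs}. In case (ii), polynomials already detect the failure of sufficiency.

\begin{prop}\label{nonisolated}
If $w\in J^r(n)$ has property {\rm(ii)}, then $w$ is not $v$-sufficient in the class of polynomials.
\end{prop}

\begin{proof}
We may assume that $\gamma_1\ne0$. For $i\ge2$ let $g_i\in\rr[x_1,x_i]$ be an irreducible polynomial vanishing on $\gamma$. Then $\partial g_i/\partial x_i$ does not vanish identically on $\gamma$. For $c\in\rr$, the polynomial $p+cx_1^{2r}(g_2^2+\cdots+g_n^2)$ is a realization of $w$ which vanishes on $\gamma$ together with its gradient. Its Hessian determinant with respect to $x_2,\ldots,x_n$, evaluated at $\gamma(t)$, is a polynomial in $(c,t)$ with nonzero coefficient of $c^{n-1}$. Fixing a suitable $c$ and changing $p$, we may assume that this Hessian of $p$ is nondegenerate for small $t\ne0$. By the Morse lemma with the parameter $x_1$, near such a point $\gamma(t)$ the set $p^{-1}(0)$ is homeomorphic to $\rr\times Q^{-1}(0)$, where $Q$ is a nondegenerate quadratic form in $n-1$ variables.

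Let $n\ge3$. Then $p^{-1}(0)$ is not an $(n-1)$-manifold at $\gamma(t)$. Indeed, if $Q$ is definite, it is a curve. Otherwise $Q^{-1}(0)$ is a cone over a product of two spheres, so the local homology has total rank $3$. On the other hand, if $b$ is a regular value of $p/|x|^{2r}$ on $\rr^n\setminus\{0\}$, then the zero set of the realization $p-b|x|^{2r}$ is, off the origin, empty or an $(n-1)$-manifold. So these two realizations are not $v$-equivalent.

Let $n=2$. Then $p=g_2^2h$, where $h$ is a polynomial with $h\circ\gamma\ne0$. The zero set of the realization $(g_2^2+|x|^{2r})h$ has fewer half-branches at $0$ than that of $p$.
\end{proof}

\section{Links of isolated critical points}\label{links}

\subsection{Conic structure}

Let $p$ be a polynomial with $p(0)=0$ and with no critical points in a punctured neighbourhood of $0$. Call $\ve>0$ \emph{admissible} for $p$ if
$$
0<|x|\le\ve,\quad \nabla p(x)=\lambda x\quad\Longrightarrow\quad \lambda p(x)>0.
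$$
All small $\ve$ are admissible. Otherwise the Curve Selection Lemma gives an analytic curve $\gamma$ issuing from $0$ on which $\nabla p=\lambda x$ and $\lambda p\le0$. Here $\lambda\ne0$, and $(p\circ\gamma)'=\lambda\langle\gamma,\gamma'\rangle$ has the sign of $\lambda$ for small $t>0$. Hence so does $p\circ\gamma$, a contradiction.

If $\ve$ is admissible, then $0$ is a regular value of $u\mapsto p(\ve u)$ on the unit sphere $S^{n-1}$. The compact smooth domain
$$
L(p)=\{u\in S^{n-1}:p(\ve u)\le0\}
$$
is independent of $\ve$ up to ambient isotopy. We call it the \emph{link} of $p$. The next lemma is essentially known (cf. \cite{Mi}, \cite{Ki}); we prove the form that we need.

\begin{lem}\label{cone}
The germ $p$ is $\C^0$-equivalent to the function $tu\mapsto t\,p(\ve u)$, where $t\ge0$, $u\in S^{n-1}$. If a diffeomorphism of $S^{n-1}$ maps $L(p)$ onto $L(\tilde p)$, then $p$ and $\tilde p$ are $\C^0$-equivalent.
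\end{lem}

\begin{proof}
On $\{0<|x|\le\ve\}$ there is a smooth vector field $V$ such that
$$
\langle V,\nabla p\rangle=p,\qquad \langle V,x\rangle>0,\qquad \langle V,x\rangle=|x|^2\ \hbox{ on }p^{-1}(0).
$$
Indeed, where $x$ and $\nabla p$ are linearly independent, both equations can be solved. Near any other point $p\ne0$, and we take $V=p\nabla p/|\nabla p|^2$. These fields are glued by a partition of unity.

Let $\Phi_\tau$ be the flow of $V$. We have $p\circ\Phi_\tau=e^\tau p$, and $|\Phi_\tau(x)|=e^\tau|x|$ on $p^{-1}(0)$. So no trajectory reaches the origin in finite negative time. Every trajectory meets the sphere $|x|=\ve$ exactly once. Hence $tu\mapsto\Phi_{\log t}(\ve u)$, $0<t\le1$, is a homeomorphism of punctured closed balls. It extends to their one-point compactifications, which gives the first assertion.

Let $\psi$ be a diffeomorphism mapping $L(p)$ onto $L(\tilde p)$. Then $\tilde p(\tilde\ve\psi(u))=a(u)p(\ve u)$ with $a$ continuous and positive. The homeomorphism $tu\mapsto t\psi(u)/a(u)$ identifies the two conic functions.
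\end{proof}

The \emph{graph} of $p$ has the components of $S^{n-1}\setminus\partial L(p)$ as vertices and the components of $\partial L(p)$ as edges. Each vertex carries the sign of $p$.

\begin{fact}\label{invariants}
A $v$-equivalence of $p$ and $\tilde p$ induces a bijection $Y\mapsto\tilde Y$ between the components of $\partial L(p)$ and of $\partial L(\tilde p)$, with the following properties.

\noindent{\rm(a)} $Y\times\rr$ is homeomorphic to $\tilde Y\times\rr$.

\noindent{\rm(b)} For an $sv$-equivalence and $Y_1\ne Y_2$, the component $Y_1$ contains a loop not contractible in $S^{n-1}\setminus Y_2$ if and only if the same holds for $\tilde Y_1$, $\tilde Y_2$.

\noindent{\rm(c)} An $sv$-equivalence induces an isomorphism of the graphs, and a $\C^0$-equivalence preserves the signs.
\end{fact}

\begin{proof}
By Lemma \ref{cone} we may regard the zero sets as cones. The components $Y$ correspond to the local components of $p^{-1}(0)\setminus\{0\}$ at $0$. Two open cone neighbourhoods of a point in a locally compact Hausdorff space are homeomorphic by a map which is the identity near that point \cite{Kw}. This gives (a). The property in (b) says that, for some neighbourhood $U$ of $0$, the punctured cone over $Y_1$ contains loops arbitrarily close to $0$ which are not contractible in $U$ minus the cone over $Y_2$. In this form it is invariant under homeomorphism germs of $(\rr^n,0)$. Finally, the vertices of the graph correspond to the local components of $\{p\ne0\}$, and incidence is expressed by closures. This gives (c).
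\end{proof}

\subsection{Test polynomials}

The set of pairs $(p,\ve)$ such that $p\in J^k(n)$ and $\ve$ is admissible for $p$ is semialgebraic and defined over $\qq$. The isotopy class of $L(p)$ is locally constant on it. Let $P_1,\ldots,P_\nu\subset J^k(n)$ be the projections of its connected components. These sets are semialgebraic, defined over $\qq$ and computable from $n$ and $k$. Their union contains every $p\in J^k(n)$ satisfying \eqref{KKineq}. By Lemma \ref{cone}, each $P_i$ consists of $\C^0$-equivalent germs.

For $w\in J^r(n)$ and $k\ge r$, we form $T_k(w)$ by choosing one realization of $w$ from each $P_i$ which contains one.

\begin{prop}\label{finitek}
A jet $w\in J^r(n)$ is $*$-sufficient in $\C^k$, $r\le k<\infty$, if and only if it satisfies \Loj{k} and the polynomials in $T_k(w)$ are pairwise $*$-equivalent. The set of such jets is semialgebraic and defined over $\qq$.
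\end{prop}

\begin{proof}
If $w$ is $*$-sufficient in $\C^k$, then so is every $k$-jet realizing $w$, and Theorem \ref{KKBL} gives \Loj{k}. Conversely, under \Loj{k} the same theorem shows that every $\C^k$-realization $f$ is $\C^0$-equivalent to $j^kf$, and hence to a test polynomial. Finally, \Loj{k} is a first order condition over $\qq$, and the other condition depends only on which of the sets $j^r(P_i)$ contain $w$.
\end{proof}

The finiteness of the number of types in this proposition is in substance that of \cite{KT}.

\section{Jets with prescribed links}\label{prescribed}

Put $m=n-1$, and write the points of $\rr^n$ as $z=(x,y)$ with $x\in\rr^m$, $y\in\rr$. Let $H,G$ be real polynomials in $X=(X_1,\ldots,X_m)$ such that
\begin{itemize}
\item $H$ has degree $d\ge2$ and a positive definite leading form;
\item $\deg G\le d$, and $G$ has no zeros on $\Sigma=\{X\in\rr^m:H(X)=0,\ \nabla H(X)=0\}$.
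\end{itemize}
Fix $R\ge5$ and $c>0$ such that $H(X)\ge c|X|^d$ for $|X|\ge R$, and let $B=\{|X|\le R\}$.

\begin{lem}\label{perturbation}
Let $G_0$ be $G$ or a nonzero constant, let $e\ge1$ be an integer, and let $\Theta(X,s)$ be analytic near $B\times\{0\}$. Put
$$
E_\lambda(X,s)=H(X)+s^eG_0(X)+\lambda s^{e+1}\Theta(X,s).
$$
Then for some $C>0$,
$$
|E_\lambda|+|\nabla_XE_\lambda|\ge C|s|^e\quad\hbox{for $X\in B$, $\lambda\in[0,1]$ and small $|s|$}.
$$
\end{lem}

\begin{proof}
Otherwise there is a sequence of triples $(X,s,\lambda)$ with $0\ne s\to0$ and $X\to X_*$, along which $E_\lambda$ and $\nabla_XE_\lambda$ are $o(|s|^e)$. Along it, $H$ and $\nabla H$ are bounded by a multiple of $|s|^e$, so $X_*\in\Sigma$. By the {\L}ojasiewicz gradient inequality \cite{Lo}, $|\nabla H|\ge C'|H|^\varrho$ near $X_*$ for some $C'>0$ and $\varrho\in(0,1)$. Hence $H=o(|s|^e)$ along the sequence, and $E_\lambda/s^e\to G_0(X_*)\ne0$. This is a contradiction.
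\end{proof}

In particular, for small $\eta>0$ the set
$$
N(G_0)=\{X\in B:H(X)+\eta G_0(X)\le0\}
$$
is a smooth domain in $\Int B$, independent of $\eta$ up to isotopy.

Let $q\ge4$ be an integer not divisible by $3$. Put
$$
D=2qd,\qquad \xi=(x_1^3-y^q,\,x_2,\ldots,x_m),
$$
and define a polynomial on $\rr^n$ by
\begin{equation}\label{deff}
f(x,y)=y^DH\big(\xi/y^{2q}\big)+x_1^2\,y^DG\big(\xi/y^{2q}\big).
\end{equation}
The zeros of $f$ near $0$ will lie in a thin horn around the curve $s\mapsto(s^q,0,\ldots,0,s^3)$. In this horn the second term has the fractional order $D+2q/3$ in $y$, and terms of high degree cannot cancel it. A fractional order plays the same role in the example of \cite{KK}.

For a polynomial $g$ with $\ord_0g\ge D+3$, let $\phi_g(s)$ be the sum of the terms of degree less than $2q$ in $s^{-3D}g(s^q,0,\ldots,0,s^3)$.

\begin{twr}\label{construction}
There are smooth embeddings $\iota_\pm$ of $B$ into the hemispheres $\{\pm y>0\}$ of $S^m$ such that the following holds for every polynomial $p=f+g$ with $\ord_0g\ge D+3$.

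\noindent{\rm(a)} $|\nabla p(z)|\ge C|z|^{D+2q/3-1}$ near $0$, for some $C>0$.

\noindent{\rm(b)} If $\phi_g=0$, then $L(p)$ is isotopic to $\iota_+N(G)\cup\iota_-N(G)$.

\noindent{\rm(c)} If $\phi_g\ne0$, then $L(p)$ is isotopic to $\iota_+N(\delta_+)\cup\iota_-N(\delta_-)$, where $\delta_\pm\in\{1,-1\}$ is the sign of $\phi_g(\pm s)$ for small $s>0$.
\end{twr}

\begin{proof}
We divide a small punctured neighbourhood of $0$ into two regions.

I. \emph{The region $|\xi|\ge Ry^{2q}$.} Since $x_1$ is small and $\deg G\le d$, we have $f\ge\frac c2|\xi|^d$ here (for $y=0$ by continuity). Moreover, $|y|^{2q}\le|\xi|$, $|x_i|\le|\xi|$ for $i\ge2$, and $|x_1|^3\le|\xi|+|y|^q\le2|\xi|^{1/2}$. So $|\xi|$ is at least a positive multiple of $|z|^{2q}$. As $\ord_0 g>D$, we get
\begin{equation}\label{outer}
p(z)\ge C_1|z|^D\quad\hbox{for some }C_1>0.
\end{equation}

II. \emph{The region $|\xi|\le Ry^{2q}$.} It is parametrized diffeomorphically by $X=\xi/y^{2q}\in B$ and $s=y^{1/3}\ne0$:
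\begin{equation}\label{chart}
y=s^3,\qquad x_1=s^q(1+s^{3q}X_1)^{1/3},\qquad x_i=s^{6q}X_i\quad(2\le i\le m).
\end{equation}
In this proof $O(s^j)$ denotes $s^j$ times a function analytic near $B\times\{0\}$. We have $z=(s^q,0,\ldots,0,s^3)+O(s^{4q})$. Therefore $x_1^2=s^{2q}+O(s^{5q})$ and
$$
g(z)=g(s^q,0,\ldots,0,s^3)+O(s^{3(D+2)+4q}).
$$

The exponents occurring in $g(s^q,0,\ldots,0,s^3)$ have the form $qi+3j$ with $i,j\ge0$ and $i+j\ge D+3$. They all exceed $3D$, and none equals $3D+2q$. Indeed, since $3\nmid q$, the equality $qi+3j=3D+2q$ forces $i=2+3\mu$ and $j=D-q\mu$ with $\mu\ge0$, and then $i+j\le D+2$. Consequently,
\begin{equation}\label{normalform}
p=s^{3D}E,\qquad E=H(X)+\phi_g(s)+s^{2q}G(X)+O(s^{2q+1}),\qquad\phi_g(0)=0.
\end{equation}
Thus $E=H+s^eG_0+O(s^{e+1})$ with $1\le e\le2q$. Here $s^eG_0=s^{2q}G$ if $\phi_g=0$, and otherwise $s^eG_0$ is the lowest term of $\phi_g$.

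By Lemma \ref{perturbation}, $|p|+|\nabla_Xp|\ge C_2|s|^{3D+2q}$ with $C_2>0$. By \eqref{chart}, $|z|^2=s^6(1+O(s^2))$ and $\partial z/\partial X=O(s^{4q})$. Together with \eqref{outer} this gives
$$
|p(z)|+|z||\nabla p(z)|\ge C_3|z|^{D+2q/3},\qquad C_3>0,
$$
in both regions. The Bochnak--{\L}ojasiewicz inequality \cite{BL} states that $|z||\nabla p(z)|\ge\frac12|p(z)|$ near $0$. This proves (a).

Put $\tau=s(|z|^2/s^6)^{1/6}=s+O(s^3)$. Then $(X,\tau)$ are analytic coordinates near $B\times\{0\}$, we have $|z|=|\tau|^3$, and
$$
E=H+\tau^eG_0+\tau^{e+1}\Theta(X,\tau)
$$
with $\Theta$ analytic. The sphere $|z|=\ve$ meets region II in the two discs $\tau=\pm\ve^{1/3}$, each parametrized by $X\in B$. After rescaling, these parametrizations are the embeddings $\iota_\pm$. They do not depend on $g$, and up to isotopy they do not depend on the small number $\ve$. By \eqref{outer}, $p>0$ on the rest of the sphere. Apply Lemma \ref{perturbation} with $\tau$ in place of $s$. For all $\lambda\in[0,1]$, the function $E_\lambda(\cdot,\tau)$ has $0$ as a regular value and is positive on $\partial B$. So $\{E(\cdot,\tau)\le0\}$ is isotopic in $\Int B$ to $\{H+\tau^eG_0\le0\}$. This proves (c), and also (b) because $2q$ is even.
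\end{proof}

\section{Proofs of Theorems \ref{uniform} and \ref{criterion}--\ref{different}}\label{proofs}

\subsection{Proof of Theorem \ref{uniform}}

We pass to an ultrapower, as in the proofs of approximation theorems in \cite{BDLD}. So we need two lemmas over an arbitrary real closed field $\RR$. The first is a form of the real Nullstellensatz for formal power series (cf. \cite{La}).

\begin{lem}\label{formalarc}
Let $I\subset\RR[[x]]$ be an ideal. Then either $I$ vanishes on a formal arc over $\RR$, or $I$ contains an element $|x|^{4\nu}+g_1^2+\cdots+g_j^2$ with $\nu\ge1$.
\end{lem}

\begin{proof}
Suppose $I$ contains no such element. Then $|x|^2$ is not in the real radical of $I$, so it lies outside some real prime ideal $\mathfrak p\supset I$ (see \cite[Section 4.1]{BCR}). Let $A=\RR[[x]]/\mathfrak p$; some $x_i$ is nonzero in $A$. Order the fraction field of $A$. If $a$ is in the maximal ideal of $A$ and $0<c\in\RR$, then $c\pm a$ are squares. Hence the convex hull of $\RR$ is a valuation ring dominating $A$, with an ordered residue field.

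Take a resolution of singularities $Z\to\operatorname{Spec}A$ \cite{Hi}. The centre of the valuation on $Z$ is a point of the closed fibre with a formally real residue field. By the Artin--Lang theorem \cite[Section 4.1]{BCR}, its closure contains an $\RR$-rational point. The completed local ring of $Z$ at that point is a power series ring $\RR[[u_1,\ldots,u_l]]$, and we get an injective local homomorphism $A\to\RR[[u]]$. Substituting $u=tb$ for a generic $b\in\RR^l$, we obtain a local $\RR$-homomorphism $A\to\RR[[t]]$ which does not annihilate $x_i$. The images of $x_1,\ldots,x_n$ form the required arc.
\end{proof}

\begin{lem}\label{algebraization}
Let $F\in\RR[[x]]$, $F(0)=0$, and let $\nabla F\circ\hat\gamma=0$ for a formal arc $\hat\gamma$. Then for every $r\geq 1$ there are a polynomial $p$ and a polynomial arc $\gamma$ over $\RR$ such that $j^rp=j^rF$ and $\nabla p\circ\gamma=0$.
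\end{lem}

\begin{proof}
Let $A\subset\RR[[t]]$ be the image of $\RR[[x]]$ under substitution of $\hat\gamma$. The normalization of $A$ is contained in $\RR[[t]]$, so it is a complete discrete valuation ring with residue field $\RR$. Taking its uniformizer as a new parameter, we may assume that it equals $\RR[[t]]$. Then $t^{b}\RR[[t]]\subset A$ for some $b\geq 0$. After renumbering the coordinates and applying an automorphism of $\RR[[t]]$, we may also assume that $\hat\gamma_1=\pm t^e$.

Let $\gamma$ be obtained from $\hat\gamma$ by deleting the terms of degree at least $b+(r+1)e$. Then $\gamma_1=\pm t^e$, and the components of $\gamma-\hat\gamma$ lie in $\hat\gamma_1^{r+1}A$. So $\gamma=\Psi\circ\hat\gamma$ for a formal automorphism $\Psi$ which agrees with the identity up to degree $r$. The series $F_1=F\circ\Psi^{-1}$ satisfies $j^rF_1=j^rF$ and $\nabla F_1\circ\gamma=0$, and hence also $F_1\circ\gamma=0$.

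Consider the ring $T=\RR[t,\zeta_1,\ldots,\zeta_n]/(\zeta_1,\ldots,\zeta_n)^2$ and the homomorphism
$$
\RR[x]\to T,\qquad h\mapsto h(\gamma+\zeta)=h\circ\gamma+\langle\nabla h\circ\gamma,\zeta\rangle,
$$
with kernel $\mathfrak q$. Since $\gamma_1=\pm t^e$, the ring $T$ is a finite $\RR[x]$-module, and its $(x)$-adic completion is $\RR[[t]][\zeta]/(\zeta)^2$. Completion is exact on finite modules, so the completed homomorphism has kernel $\mathfrak q\RR[[x]]$. Thus $F_1=\sum a_ih_i$ with $a_i\in\RR[[x]]$ and $h_i\in\mathfrak q$. Truncating the $a_i$ at degree $r$, we get $p\in\mathfrak q$ with $j^rp=j^rF$.
\end{proof}

For $k\ge r$, let $\mathcal N_k\subset J^r(n)$ be the set of jets which do not satisfy \Loj{k}, and let $\mathcal S_k$ be the set of jets having property (ii) with $k$ in place of $\kappa$. Both sets are given by explicit first order formulas over $\qq$, and $\mathcal S_k\subset\mathcal S_{k+1}$. If $\nabla p\circ\gamma=0$, then $|\nabla j^kp|$ is bounded by a multiple of $|x|^k$ on $\gamma$ near $0$. Hence $\mathcal S_k\subset\mathcal N_k$. It is enough to show that $\mathcal S_k=\mathcal N_k$ for some $k$. We then let $\kappa(n,r)$ be the least such $k$, which is found by Tarski's procedure.

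Suppose that for every $k\ge r$ there is $w_k\in\mathcal N_k\setminus\mathcal S_k$. Choose a realization $p_k\in J^k(n)$ of $w_k$ for which \eqref{KKineq} fails. For $l\le k$, the polynomial $j^lp_k$ then fails \eqref{KKineq} with $l$ in place of $k$, since otherwise $p_k$ would satisfy it with the exponent $l-1$.

Let $\RR$ be the ultrapower of $\rr$ by a nonprincipal ultrafilter on the indices $k$. Let $F\in\RR[[x]]$ be the series whose coefficients are the classes of the sequences of coefficients of the $p_k$. By {\L}o\'s's theorem, $\RR$ is real closed and the following statements hold over $\RR$:
\begin{enumerate}
\item[(1)] $j^rF$ belongs to no $\mathcal S_l$;
\item[(2)] for every $l\geq 1$, the polynomial $j^lF$ fails \eqref{KKineq} with $l$ in place of $k$.
\end{enumerate}
By (1) and Lemma \ref{algebraization}, $\nabla F$ vanishes on no formal arc. So Lemma \ref{formalarc} gives an identity
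$$
|x|^{4\nu}+\sum_j g_j^2=\sum_i a_i\frac{\partial F}{\partial x_i}\quad\hbox{in }\RR[[x]].
$$
Put $l=4\nu+1$ and truncate $g_j$, $a_i$ and $F$ at degree $l$. The identity remains true up to a polynomial of order at least $l$. It follows that $|\nabla j^lF(x)|\ge C|x|^{l-1}$ near $0\in\RR^n$ for some positive $C\in\RR$. This contradicts (2). \qed

\subsection{Proof of Theorem \ref{criterion}}

The implications (e)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) follow from the inclusions between the classes. If (a) holds, then Proposition \ref{nonisolated} and Theorem \ref{uniform} give \Loj{\kappa}, and hence (f). Proposition \ref{finitek} gives (f)$\Rightarrow$(e) and the last assertion. \qed

\subsection{Proof of Theorem \ref{different}}

Let $m=n-1\ge2$, $a=(2,0,\ldots,0)\in\rr^m$ and $b\in\{0,-a\}$. Put
$$
\alpha=(|X|^2-1)^2,\quad\beta=|X-a|^2|X-b|^2,\quad H=\alpha\beta,\quad G=\alpha-\beta,\quad q=5.
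$$
The set $\Sigma$ consists of the unit sphere, where $G<0$, and the points $a$, $b$, where $G>0$. So $N(G)$ is a thin shell around the unit sphere, $N(1)$ is empty, and $N(-1)$ is such a shell together with two small balls around $a$ and $b$.

Here $d=8$ and $D=80$. Let $f$ be given by \eqref{deff} and let $w=j^{82}f$. Theorem \ref{construction} applies to every polynomial realization $p=f+g$ of $w$. By its part (a), $w$ satisfies \Loj{84}. So by Theorem \ref{KKBL} it suffices to consider polynomial realizations. We have $\phi_g=ts^9$, where $t$ is the coefficient of $y^{83}$ in $g$. Hence $L(p)$ consists of two copies of $N(G)$, one in each hemisphere, if $t=0$, and of one copy of $N(-1)$ if $t\ne0$. In both cases, by the disc theorem, $\partial L(p)$ is isotopic to a union of four disjoint round $(m-1)$-spheres in $S^m$. By Lemma \ref{cone}, $w$ is $v$-sufficient.

Let $b=0$. In both cases the four spheres are nested, so a diffeomorphism of $S^m$ takes them to four fixed parallels. Thus $w$ is $sv$-sufficient. The signs of the five regions are $+,-,+,-,+$ for $t=0$ and $-,+,-,+,-$ for $t\ne0$. By Fact \ref{invariants}(c), $w$ is not $\C^0$-sufficient. This is $w_1$.

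Let $b=-a$. The graph of $p$ is a path for $t=0$, and has a vertex of degree $3$ for $t\ne0$. So $w$ is not $sv$-sufficient. This is $w_2$. \qed

\subsection{Proof of Theorem \ref{undecidable} in the decidable cases}

By Theorem \ref{criterion} and Proposition \ref{finitek}, we have to check \Loj{k} for $k=r+s$ or $k=\kappa(n,r)$, and to compare the polynomials in $T_k(w)$. The first task is done by Tarski's procedure. The test polynomials and their admissible radii can be computed over the real algebraic numbers, and their links can be triangulated.

Let $n\le3$. By the Schoenflies theorem, the graph of $p$ with its signs determines $L(p)$ up to a diffeomorphism of the sphere. Without the signs it does so up to replacing $p$ by $-p$. By Lemma \ref{cone} and Fact \ref{invariants}(c), comparing the graphs decides $\C^0$- and $sv$-equivalence.

Let $n\le5$. The components of $\partial L(p)$ are closed orientable manifolds of dimension at most $3$. If $Y\times\rr$ and $\tilde Y\times\rr$ are homeomorphic, then $Y$ and $\tilde Y$ are topologically $h$-cobordant, and for such manifolds this implies that they are homeomorphic. In dimension $3$ this is a theorem of V.~Turaev \cite{Tu} combined with geometrization (see \cite{HJ}). So by Lemma \ref{cone} and Fact \ref{invariants}(a), $p$ and $\tilde p$ are $v$-equivalent if and only if $\partial L(p)$ and $\partial L(\tilde p)$ are homeomorphic. This is decidable; for dimension $3$ see \cite[Theorem 1.1]{Kup}. \qed

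\subsection{Proof of Theorem \ref{undecidable} in the undecidable cases}

Let $m=n-1\ge4$. Call $h\in\zz[X_1,\ldots,X_m]$ \emph{normalized} if it is nonconstant with a positive definite leading form, $h>2$ for $|X|\ge1$, and $h$ has no critical values in $[-2,2]$.

\begin{lem}\label{approximation}
Let $\rho:\rr^m\to\rr$ be a semialgebraic $\C^2$ function, given by a formula over $\qq$, which is positive for $|X|\ge1$ and has $0$ as a regular value. Then one can compute a normalized $h$ such that $\{h\le0\}$ and $\{\rho\le0\}$ are ambient $\C^1$ isotopic in the open unit ball.
\end{lem}

\begin{proof}
Search through $\qq[X]$ for a nonconstant $h$ with a positive definite leading form, positive for $|X|\ge1$, such that $0$ is a regular value of $(1-\lambda)\rho+\lambda h$ for all $\lambda\in[0,1]$. These conditions are decidable, and they give the isotopy. To see that the search stops, take a rational $c>1$ with $\{\rho\le0\}\subset\{c|X|^2<1\}$. Approximate $\rho$ in the $\C^1$ norm on the unit ball by a rational polynomial, and add $(c|X|^2)^\nu$ with $\nu$ large. Finally, a suitable positive integer multiple of $h$ is normalized.
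\end{proof}

Smooth compact domains which are $\C^1$ isotopic are smoothly isotopic, so below we just say \emph{isotopic}.

\medskip
\noindent\emph{The reduction.} Let $h_1,h_2$ be normalized and let $M_i=h_i^{-1}(0)$. With $a=(2,0,\ldots,0)$ and an integer $l\ge2$, put
\begin{gather*}
u_1(X)=h_1(X-a),\qquad u_2(X)=h_2(X+a),\\
H=u_1^2(u_1-1)\,u_2^2(u_2+1),\qquad G=1,\qquad q=3l+1.
\end{gather*}
Let $f\in\zz[x,y]$ be given by \eqref{deff}, and put
$$
r=D+2l-1,\qquad w=j^rf,\qquad \tilde f=f-y^{r+1}.
$$
Both $f$ and $\tilde f$ are realizations of $w$. Since $r\ge D+2$ and $D+2q/3-1=r+2/3$, Theorem \ref{construction}(a) shows that $w$ satisfies \Loj{r+2}. In particular, $\sigma_*(f)\le r+2$.

Outside the unit balls centred at $\pm a$ we have $H>0$. In these balls $H$ equals $u_1^2(u_1-1)$ and $u_2^2(u_2+1)$, respectively, times a positive function. When this factor is deformed linearly to $1$, all sufficiently small nonzero values remain regular. So, up to isotopy,
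\begin{align*}
N(1)&=\{u_1\le-\tfrac13\}\cup\{\tfrac13\le u_1\le1\}\cup\{u_2\le-1\},\\
N(-1)&=\{u_1\le1\}\cup\{u_2\le-1\}\cup\{|u_2|\le\tfrac13\}.
\end{align*}
Each of these sets consists of copies of the two domains $\{h_i\le0\}$, lying in disjoint balls, and one additional outer shell. The shell is parallel to $M_1$ in $N(1)$, and to $M_2$ in $N(-1)$.

For $g=-y^{r+1}$ we have $\phi_g=-s^{6l}$, because $6l<2q$. By Theorem \ref{construction}, $L(f)$ consists of two copies of $N(1)$, and $L(\tilde f)$ of two copies of $N(-1)$. Hence
\begin{equation}\label{count}
\begin{split}
&\partial L(f)\hbox{ consists of six copies of $M_1$ and two copies of $M_2$},\\
&\partial L(\tilde f)\hbox{ consists of two copies of $M_1$ and six copies of $M_2$}.
\end{split}
\end{equation}

The link of any polynomial realization of $j^{D+2}f$ has the form $\iota_+N(\pm1)\cup\iota_-N(\pm1)$, with independent signs. Lemma \ref{cone} therefore gives the following.
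\begin{itemize}
\item[(A)] If $\{h_1\le0\}$ and $\{h_2\le0\}$ are isotopic in the open unit ball, then all these realizations are $\C^0$-equivalent. Indeed, $N(1)$ and $N(-1)$ are then isotopic in $\Int B$, since an isotopy interchanges the two unit balls by translations.
\item[(B)] If $M_1$ and $M_2$ are homeomorphic, then all these realizations are $v$-equivalent.
\end{itemize}

We shall construct, from each instance of an unsolvable problem, a pair $h_1,h_2$ with two properties. For a positive instance, all polynomial realizations of $j^{D+2}f$ are $*$-equivalent, by (A) or (B). For a negative instance, $f$ and $\tilde f$ are not $*$-equivalent.

This will finish the proof. For a positive instance, $w$ is $*$-sufficient in $\C^{r+2}$ by Proposition \ref{finitek}. For a negative one it is not $*$-sufficient even among polynomials. So $*$-sufficiency is undecidable in every class $\E$. Moreover, by Theorem \ref{criterion}, $\sigma_*(f)\le D+2$ for a positive instance, whereas $D+2l\le\sigma_*(f)\le D+2l+1$ for a negative one. The degree $d$ of $H$ does not depend on $l$, and $D=2(3l+1)d$. In (c) we may assume that $C$ and $\theta$ are rational, and then we can compute $l$ such that
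$$
2C(D+2l+1)^\theta<2l-2.
$$
For this $l$, an approximation as in (c) would separate the positive instances from the negative ones.

\medskip
\noindent\emph{Case I: $\C^0$- and $sv$-sufficiency, $m\ge4$.} Fix a finitely presented group $\Gamma$ with unsolvable word problem (the Novikov--Boone theorem, see \cite[Chapter 12]{Ro}). By a theorem of J.~Stallings, every finite $2$-complex has the homotopy type of a $2$-dimensional polyhedron in $\rr^4$ (see \cite{DR}). Take such a connected polyhedron with fundamental group $\Gamma$, and let $W$ be a smooth regular neighbourhood of it in the open unit ball of $\rr^m$. By general position, $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)=\Gamma$ is onto. In particular, $\pi_1(\partial W)$ is not cyclic. By approximation we may assume that $W=\{h_0\le0\}$ with $h_0$ normalized. Fix polygonal loops with rational vertices in $\Int W$ representing the generators of $\Gamma$. These data are chosen once and for all.

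A word $\omega$ in the generators gives a polygonal loop, which we parametrize semialgebraically by $S^1\subset\rr^2$. By search, we find a polynomial embedding $S^1\to\Int W$ with rational coefficients which is linearly homotopic to this loop in $\Int W$. Let $K_\omega$ be its image. We also find a rational $\delta>0$ such that the $2\delta$-neighbourhood of $K_\omega$ is tubular and lies in $\Int W$. The function
$$
\rho_\omega(X)=h_0(X)\left(1-8\max\{0,\,1-\delta^{-2}\dist(X,K_\omega)^2\}^3\right)
$$
satisfies the assumptions of Lemma \ref{approximation}, and $\{\rho_\omega\le0\}$ is $W$ with an open tube around $K_\omega$ removed. Let $h_1$ and $h_2$ be the polynomials given by that lemma for the empty word and for $\omega$, respectively.

If $\omega=1$ in $\Gamma$, then the two circles are homotopic in $\Int W$. Since $m\ge4$, they are ambient isotopic there, and so are their tubes. Hence (A) applies.

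Let $\omega\ne1$. For $p=f$ or $\tilde f$, let $\ell(p)$ be the number of components $Y$ of $\partial L(p)$ such that $\pi_1(Y)$ is cyclic and $Y$ contains a loop not contractible in $S^m\setminus Y'$ for some component $Y'$ with $\pi_1(Y')$ not cyclic. By Fact \ref{invariants}, this number is an invariant of $sv$-equivalence.

Each copy of $M_i$ has two components: a copy of $\partial W$, and a tube boundary $S^1\times S^{m-2}$, whose fundamental group is cyclic. Let $Y$ be a tube boundary and $Y'$ a copy of $\partial W$. The link lies in four disjoint balls, the images under $\iota_\pm$ of the unit balls centred at $a$ and $-a$. If $Y$ and $Y'$ lie in different balls, then all loops in $Y$ are contractible in $S^m\setminus Y'$. If they lie in the same ball, then the component of $S^m\setminus Y'$ containing $Y$ is a copy of $\Int W$. In it a generator of $\pi_1(Y)$ represents $1$ if $Y$ comes from $M_1$, and a conjugate of $\omega^{\pm1}$ if $Y$ comes from $M_2$. So \eqref{count} gives $\ell(f)=2$ and $\ell(\tilde f)=6$. Thus $f$ and $\tilde f$ are not $sv$-equivalent, and hence not $\C^0$-equivalent.

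\medskip
\noindent\emph{Case II: $v$-sufficiency, $m\ge5$.} It is undecidable whether a finite presentation defines the trivial group (the Adian--Rabin theorem, see \cite[Chapter 12]{Ro}). We use Markov's construction \cite{Ma} (see \cite{FHK} for a recent account). Given a presentation of a group $\Gamma$, build a connected simplicial $2$-complex with fundamental group $\Gamma$. Suppose it has $\mu$ edges outside a maximal tree, and $\nu$ triangles. Let $K_2$ be its wedge with $\mu$ two-spheres, and let $K_1$ be a wedge of $\nu$ two-spheres. Embed each $K_i$ linearly, with rational vertices, in the open unit ball of $\rr^m$, and let $W_i$ be its regular neighbourhood. By general position, $\partial W_i$ is connected, $\pi_1(\partial W_1)=1$ and $\pi_1(\partial W_2)=\Gamma$.

If $\Gamma=1$, then both $\partial W_i$ are homeomorphic to the connected sum of $\nu$ copies of $S^2\times S^{m-3}$. We recall the reason. The manifold $W_2$ is a ball with $\mu$ one-handles and $\nu+\mu$ two-handles. The attaching circles lie in manifolds of dimension at least $4$, where homotopic links are isotopic. After the first $\nu$ two-handles are attached, the boundary is simply connected, so the other $\mu$ can be moved to cancel the one-handles. What remains is a ball with $\nu$ two-handles attached along a trivial link. Their framings are trivial because $W_2$ is parallelizable. The manifold $W_1$ has the same description.

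Describe each simplex $\Delta$ of $K_i$ by affine inequalities $\ell_{\Delta,j}\le0$ over $\qq$, and put
$$
\chi_i=\prod_\Delta\sum_j\max\{0,\ell_{\Delta,j}\}^4.
$$
This is a proper nonnegative semialgebraic $\C^2$ function with zero set $K_i$. Compute a rational $\delta>0$ smaller than all its positive critical values and than its minimum on $\{|X|\ge1\}$. The small positive levels of two proper nonnegative continuous semialgebraic functions with the same zero set are homeomorphic \cite[Section 3]{Du}. Comparing $\chi_i$ with a piecewise linear function, we see that $\chi_i^{-1}(\delta)$ is homeomorphic to $\partial W_i$. So Lemma \ref{approximation}, applied to $\chi_i-\delta$, gives a normalized $h_i$ with $M_i$ homeomorphic to $\partial W_i$.

If $\Gamma=1$, then (B) applies. If $\Gamma\ne1$, then by \eqref{count} the number of components which are not simply connected is $2$ for $\partial L(f)$ and $6$ for $\partial L(\tilde f)$. By Fact \ref{invariants}(a), $f$ and $\tilde f$ are not $v$-equivalent. This completes the proof of Theorem \ref{undecidable}. \qed

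\begin{thebibliography}{99}

\bibitem{Ba} F. Baroni, \emph{Classification of genus-two surfaces in $S^3$}, Algebr. Geom. Topol. 25 (2025), 4719--4785.

\bibitem{BPR} S. Basu, R. Pollack, M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{BDLD} J. Becker, J. Denef, L. Lipshitz, L. van den Dries, \emph{Ultraproducts and approximation in local rings I}, Invent. Math. 51 (1979), 189--203.

\bibitem{BeK} K. Bekka, S. Koike, \emph{Characterisations of $V$-sufficiency and $C^0$-sufficiency of relative jets}, Hokkaido Math. J. 53 (2024), 1--50.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BK} J. Bochnak, W. Kucharz, \emph{Sur les germes d'applications diff\'erentiables \`a singularit\'es isol\'ees}, Trans. Amer. Math. Soc. 252 (1979), 115--131.

\bibitem{BL} J. Bochnak, S. {\L}ojasiewicz, \emph{A converse of the Kuiper--Kuo theorem}, Lecture Notes in Math. 192, Springer, 1971, 254--261.

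\bibitem{CL} S. H. Chang, Y. C. Lu, \emph{On $C^0$-sufficiency of complex jets}, Canad. J. Math. 25 (1973), 874--880.

\bibitem{DR} A. N. Dranishnikov, D. Repov\v s, \emph{Embedding up to homotopy type in Euclidean space}, Bull. Austral. Math. Soc. 47 (1993), 145--148.

\bibitem{Du} A. H. Durfee, \emph{Neighborhoods of algebraic sets}, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem{FHK} S. Friedl, T. Hirsch, M. Kegel, \emph{The unsolvability of the homeomorphism problem}, arXiv:2603.23630.

\bibitem{GL} J. Gwo\'zdziewicz, A. Lenarcik, \emph{O $C^0$-dostateczno\'sci d\.zet\'ow rzeczywistych i zespolonych}, Materia{\l}y XXII Konferencji Szkoleniowej z Geometrii Analitycznej i Algebraicznej Zespolonej, {\L}\'od\'z, 2001.

\bibitem{HJ} J.-C. Hausmann, B. Jahren, \emph{A simplification problem in manifold theory}, Enseign. Math. 64 (2018), 207--248.

\bibitem{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. 79 (1964), 109--326.

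\bibitem{Ki} H. C. King, \emph{Topological type of isolated critical points}, Ann. of Math. 107 (1978), 385--397.

\bibitem{Ko} S. Koike, \emph{On $v$-sufficiency and $(\bar h)$-regularity}, Publ. RIMS Kyoto Univ. 17 (1981), 565--575.

\bibitem{KK} S. Koike, W. Kucharz, \emph{Sur les r\'ealisations de jets non-suffisants}, C. R. Acad. Sci. Paris S\'er. A 288 (1979), 457--459.

\bibitem{Kuc} W. Kucharz, \emph{Examples in the theory of sufficiency of jets}, Proc. Amer. Math. Soc. 96 (1986), 163--166.

\bibitem{Kui} N. H. Kuiper, \emph{$C^1$-equivalence of functions near isolated critical points}, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 199--218.

\bibitem{Kuo1} T. C. Kuo, \emph{On $C^0$-sufficiency of jets of potential functions}, Topology 8 (1969), 167--171.

\bibitem{Kuo2} T. C. Kuo, \emph{Characterizations of $v$-sufficiency of jets}, Topology 11 (1972), 115--131.

\bibitem{KT} T. C. Kuo, D. Trotman, \emph{On $(w)$ and $(t^s)$-regular stratifications}, Invent. Math. 92 (1988), 633--643.

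\bibitem{Kup} G. Kuperberg, \emph{Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. 301 (2019), 189--241.

\bibitem{Kw} K. W. Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math. Soc. 15 (1964), 476--479.

\bibitem{La} G. Lassalle, \emph{Sur le th\'eor\`eme des z\'eros diff\'erentiable}, Lecture Notes in Math. 535, Springer, 1976, 70--97.

\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IH\'ES, 1965.

\bibitem{Ma} A. A. Markov, \emph{The insolubility of the problem of homeomorphy}, Dokl. Akad. Nauk SSSR 121 (1958), 218--220.

\bibitem{MRS} P. Migus, T. Rodak, S. Spodzieja, \emph{Finite determinacy of non-isolated singularities}, Ann. Polon. Math. 117 (2016), 197--206.

\bibitem{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton Univ. Press, 1968.

\bibitem{Na} A. Nabutovsky, \emph{Nonrecursive functions in real algebraic geometry}, Bull. Amer. Math. Soc. 20 (1989), 61--65.

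\bibitem{OSS} B. Osi\'nska-Ulrych, G. Skalski, S. Spodzieja, \emph{Effective {\L}ojasiewicz gradient inequality and finite determinacy of non-isolated Nash function singularities}, arXiv preprint, December 2018.

\bibitem{Ro} J. J. Rotman, \emph{An Introduction to the Theory of Groups}, 4th ed., Springer, 1995.

\bibitem{Te} B. Teissier, \emph{Vari\'et\'es polaires I}, Invent. Math. 40 (1977), 267--292.

\bibitem{Th} R. Thom, \emph{Local topological properties of differentiable mappings}, in: Differential Analysis (Bombay Colloq.), Oxford Univ. Press, 1964, 191--202.

\bibitem{TW} D. Trotman, L. Wilson, \emph{Stratifications and finite determinacy}, Proc. London Math. Soc. 78 (1999), 334--368.

\bibitem{Tu} V. G. Turaev, \emph{Towards the topological classification of geometric 3-manifolds}, Lecture Notes in Math. 1346, Springer, 1988, 291--323.

\end{thebibliography}

\end{document}
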